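\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bn}{\mathbf n}
\newcommand{\cO}{\mathcal O}

\title{A short proof of the edge asymptotics of elliptic\\
determinantal point processes on $\mathbb C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molag showed that the determinantal point process on $\mathbb C^d$ with external field
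$|z|^2-\tau\Re(z_1^2+\ldots+z_d^2)$, $0\le\tau<1$, is governed by the complementary error function near the
boundary of its droplet. We give a short proof of his theorem on the correlation kernel, with the same error
term and the same uniformity. A Cayley transform turns Mehler's formula into an integral along a vertical line,
whose integrand is written in terms of the quadratic form defining the droplet. One Taylor expansion and one
tail bound then compare this integral with that of the error function. No saddle points have to be located,
and there are no cases to distinguish. The same computation gives the two-term expansion of the density,
whose original statement needs to be corrected.
\end{abstract}

\section{Introduction}

Fix an integer $d\geq1$ and $0\le\tau<1$. For $z,z'\in\mathbb C^d$ write
$z\cdot z'=\sum_k z_k\overline{z'_k}$ and $z^2=\sum_kz_k^2$. We study the determinantal point process on
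$\mathbb C^d$ with external field $\mathscr V(z)=|z|^2-\tau\Re(z^2)$ and correlation kernel
\begin{align*}
\mathscr K_n(z,z')=e^{-\frac{\mathscr V(z)+\mathscr V(z')}2}
\sum_{|j|<n}\prod_{k=1}^dP_{j_k}(z_k)\overline{P_{j_k}(z'_k)}.
\end{align*}
Here $j\in\{0,1,\ldots\}^d$, $|j|=j_1+\ldots+j_d$, and the planar orthonormal polynomials are the rescaled
Hermite polynomials
\begin{align*}
P_l(z)=\frac{(1-\tau^2)^{1/4}}{\sqrt{\pi\,l!}}\Big(\frac\tau2\Big)^{l/2}
H_l\Big(\sqrt{\tfrac{1-\tau^2}{2\tau}}\,z\Big),\qquad z\in\mathbb C,
\end{align*}
which reduce to $z^l/\sqrt{\pi\,l!}$ at $\tau=0$. The process has $N_n=\binom{n+d-1}d$ points, with average
density $\rho_n^{(1)}(z)=\mathscr K_n(z,z)/N_n$. On the scale $\sqrt n$ the points fill the droplet
\begin{align*}
\mathscr E_\tau^d=\big\{z\in\mathbb C^d: q\,|\Re z|^2+q^{-1}|\Im z|^2<1\big\},\qquad q=\frac{1-\tau}{1+\tau}.
\end{align*}

For $d=1$ this is the elliptic Ginibre ensemble. Its edge limit at $\tau=0$ goes back to Forrester and Honner
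\cite{FoHo}. Lee and Riser \cite{LeRi} computed the curvature corrections to the density, and Byun and Ebke
\cite{ByEb} gave the first correction off the diagonal. For general planar fields, the limit is due to Hedenmalm
and Wennman \cite{HeWe} and the first correction to Charlier \cite{Ch}. In higher dimensions, error function
profiles for the density of partial Bergman kernels were found by Ross and Singer \cite{RoSi} and by Zelditch
and Zhou \cite{ZeZh}.

The present model with $d>1$ was introduced by Akemann, Duits and Molag \cite{ADM}, and Molag \cite{Mo}
determined its edge behavior. His proof is a steepest descent analysis in which a saddle point meets a pole. It
takes from \cite{ADM} a classification of the saddle points in elliptic coordinates and a global inequality for
the phase. It then requires an $n$-dependent conformal map, separate estimates near the branch points of two
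square roots, and a parallel treatment of $\tau=0$. More recently, Molag \cite{Mo26} obtained the edge limit
for sums of admissible planar fields and for rotation invariant fields. Those results allow displacements of
size $\cO(\sqrt{\log n})$ and have error $\cO(n^{-1/2}\log^3n)$, so they do not contain the estimates of
\cite{Mo}.

Our purpose is to derive these estimates using no outside result except Mehler's formula. Throughout, $\bn$ is
the outward unit normal at $z\in\partial\mathscr E_\tau^d$, and
\begin{align}\label{eq:kappa}
\kappa=\Big(\big(|\Re z|^2-|\Im z|^2-\tfrac{4\tau}{1-\tau^2}\big)^2+4|\Re z|^2|\Im z|^2\Big)^{-3/4}.
\end{align}
The first statement concerns the density.

\begin{theorem}\label{thm:density}
Let $0<\nu\le\frac16$. As $n\to\infty$, uniformly for $z\in\partial\mathscr E_\tau^d$ and real
$\lambda=\cO(n^\nu)$,
\begin{multline}\label{eq:density}
\pi^dN_n\,\rho_n^{(1)}(\sqrt n\,z+\lambda\bn)=\frac12\erfc(\sqrt2\,\lambda)\\
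+\frac{\kappa}{3\sqrt{2\pi n}}\left(\lambda^2-1-\frac{3\tau^2}{1-\tau^2}\,\frac{d-1}{\kappa^{2/3}}
+\cO\Big(\frac{1+|\lambda|^5}{\sqrt n}\Big)\right)e^{-2\lambda^2}.
\end{multline}
\end{theorem}

This is \cite[Theorem I.1]{Mo} with three corrections (we always refer to the arXiv version of \cite{Mo}). The
statement printed there has
\begin{itemize}
\item[(a)] $+\mathbf 1_{\tau\ne0}\,(d-1)(2\kappa^2)^{-1/3}$ as the term depending on $d$,
\item[(b)] $n^d/d!$ in place of $N_n$,
\item[(c)] $\cO(n^{-1/2+3\nu})$ as the remainder, with $\nu<\frac16$.
\end{itemize}
In that form the statement is false. We show at the end of Section~\ref{sec:proofs} that each of the three
changes is necessary.

The main theorem concerns the kernel at arbitrary complex displacements. It is \cite[Theorem I.2]{Mo},
unchanged except that the endpoint $\nu=\frac16$ is now allowed.

\begin{theorem}\label{thm:kernel}
Let $0<\nu\le\frac16$. There are continuous unimodular functions $c_n$ on
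$\partial\mathscr E_\tau^d\times\mathbb C^d$ such that, with $\zeta=u\cdot\bn+\bn\cdot v$,
\begin{multline}\label{eq:kernel}
c_n(z,u)\overline{c_n(z,v)}\,\pi^de^{\frac{|u|^2+|v|^2}2-u\cdot v}\,\mathscr K_n(\sqrt n\,z+u,\sqrt n\,z+v)\\
=\frac12\erfc\Big(\frac\zeta{\sqrt2}\Big)+e^{-\zeta^2/2}\,\frac{\cO(1+|u|^2+|v|^2)}{\sqrt n}
\end{multline}
as $n\to\infty$, uniformly for $z\in\partial\mathscr E_\tau^d$ and $u,v\in\mathbb C^d$ with
$|u|,|v|=\cO(n^\nu)$.
\end{theorem}

Along the complex normal line one obtains the Faddeeva plasma kernel. This is \cite[Corollary I.3]{Mo}, where
the exponent is misprinted with the opposite sign.

\begin{corollary}\label{cor:Faddeeva}
Let $0<\nu\le\frac16$. Uniformly for $z\in\partial\mathscr E_\tau^d$ and complex numbers $u,v=\cO(n^\nu)$,
\begin{multline*}
c_n(z,u\bn)\overline{c_n(z,v\bn)}\,\mathscr K_n(\sqrt n\,z+u\bn,\sqrt n\,z+v\bn)\\
=\frac1{2\pi^d}\,e^{u\overline v-\frac{|u|^2+|v|^2}2}\erfc\Big(\frac{u+\overline v}{\sqrt2}\Big)
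+\cO(n^{-\frac12+2\nu}).
\end{multline*}
\end{corollary}

Several ingredients of the proof are borrowed. Combining Mehler's formula with Cauchy's formula is the idea of
\cite{ADM}. Subtracting a Gaussian inside an inversion integral and shifting the line of integration are the
classical devices of Esseen and Cram\'er, see \cite[Chapter XVI]{Fe}. Related subtractions of a pole occur in
\cite{vdW,LuRi} and in \cite{Mo} itself, and the edge profile is treated as a central limit theorem in
\cite{HaHe,ZeZh}.

What we add is the observation that these devices alone suffice, even off the diagonal, once the generating
variable is written as $s=\frac{1-w}{1+w}$. (This substitution is familiar from the Weyl symbol of the harmonic
oscillator semigroup.) In the variable $w$ the integrand is an explicit function of the matrix of the ellipsoid.
The normal vector then appears in its first Taylor coefficient, and the only global estimate we need is that a
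sum of squares is positive.

Section~\ref{sec:setup} derives the integral representation, and Section~\ref{sec:comparison} estimates it.
These two sections already prove Theorem~\ref{thm:kernel}. Section~\ref{sec:explicit} evaluates the term of order
$n^{-1/2}$ for all $u$ and $v$, and Section~\ref{sec:proofs} collects the conclusions.

\section{Approach and set up}\label{sec:setup}

\subsection{Set up}

Let $\langle\alpha,\beta\rangle=\sum_k\alpha_k\beta_k$ be the \emph{bilinear} form on $\mathbb C^{2d}$. Let
$Q=\operatorname{diag}(q_1,\ldots,q_{2d})$, with the first $d$ entries equal to $q$ and the last $d$ equal to
$q^{-1}$. For $z\in\partial\mathscr E_\tau^d$ and $u,v\in\mathbb C^d$ put
\begin{align*}
x=(\Re z,\Im z),\qquad h=\Big(\frac{u+\overline v}2,\frac{u-\overline v}{2i}\Big),\qquad
\xi=\sqrt n\,x+h,\qquad \sigma=|Qx|.
\end{align*}
In formulas involving these vectors we identify $\bn$ with $(\Re\bn,\Im\bn)\in\mathbb R^{2d}$. Then
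\begin{align}\label{eq:geometry}
\langle Qx,x\rangle=1,\qquad Qx=\sigma\bn,\qquad 2\langle\bn,h\rangle=\zeta,
\end{align}
and the first identity shows that $|x|^2$ and $\sigma^2$ lie in $[q,q^{-1}]$.

Set $M=1+|u|+|v|$, so that $|h|,|\zeta|\le M$. We assume that $M\le Ln^{1/6}$ for a fixed $L$. All constants,
and the meaning of ``$n$ large'', depend only on $d$, $\tau$ and $L$. We choose
\begin{align*}
c_n(z,u)=\exp\Big(\frac{i\tau}2\Im\big((\sqrt n\,z+u)^2\big)-i\sqrt n\,\Im(u\cdot z)\Big)
\end{align*}
and denote the left-hand side of \eqref{eq:kernel} by $R_n$.

\subsection{Integral representation on a vertical line}

With principal branches, define
\begin{gather*}
B(w)=2wQ(I+wQ)^{-1},\qquad a(w)=(1+w)^{d-1}\prod_{k=1}^{2d}(1+q_kw)^{-1/2},\\
\Phi(w)=a(w)\Big(\frac{1+w}{1-w}\Big)^ne^{-\langle B(w)\xi,\xi\rangle}.
\end{gather*}
On the strip $S=\{|\Re w|\le q/2\}$, the numbers $1\pm w$ and $1+q_kw$ have real part at least $\frac12$ and
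modulus comparable to $1+|w|$. Hence $\Phi$ is analytic on $S$, the matrices $B$ and $B'$ are bounded there, and
$a(w)=\cO(1/|w|)$. Note that $\Phi(0)=1$. Vertical lines are oriented upwards.

\begin{proposition}\label{prop:integral}
We have $\displaystyle R_n=\frac1{2\pi i}\int_{\Re w=q/2}\Phi(w)\,\frac{dw}w$.
\end{proposition}

\begin{proof}
Mehler's formula \cite[p.~380]{Sz} states that, for $|r|<1$ and $\alpha,\beta\in\mathbb C$,
\begin{align*}
\sum_{l=0}^\infty\frac{(r/2)^l}{l!}H_l(\alpha)H_l(\beta)
=\frac1{\sqrt{1-r^2}}\exp\Big(\frac r{1+r}\frac{(\alpha+\beta)^2}2-\frac r{1-r}\frac{(\alpha-\beta)^2}2\Big).
\end{align*}
Let $Z=\sqrt n\,z+u$ and $Z'=\sqrt n\,z+v$. Then $\xi=(X,Y)$ with $X=\frac12(Z+\overline{Z'})$ and
$Y=\frac1{2i}(Z-\overline{Z'})$. Taking $r=\tau s$ in each coordinate gives, for $\tau|s|<1$,
\begin{align*}
G(s)&:=\pi^d\sum_js^{|j|}\prod_{k=1}^dP_{j_k}(Z_k)\overline{P_{j_k}(Z'_k)}\\
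&\phantom{:}=\Big(\frac{1-\tau^2}{1-\tau^2s^2}\Big)^{d/2}
\exp\Big(\frac{(1-\tau^2)s}{1+\tau s}X^2+\frac{(1-\tau^2)s}{1-\tau s}Y^2\Big).
\end{align*}
(At $\tau=0$ this is the exponential series, since $X^2+Y^2=Z\cdot Z'$.) In particular
$G(1)=\exp\big(Z\cdot Z'-\frac\tau2(Z^2+\overline{Z'^2})\big)$. Expanding the exponents, we find
\begin{align*}
c_n(z,u)\overline{c_n(z,v)}\,e^{-\frac{\mathscr V(Z)+\mathscr V(Z')}2}\,G(1)=e^{u\cdot v-\frac{|u|^2+|v|^2}2}.
\end{align*}
So $R_n$ is the sum of the first $n$ Taylor coefficients of $G(s)/G(1)$, that is,
\begin{align}\label{eq:Cauchy}
R_n=\frac1{2\pi i}\oint\frac{G(s)}{G(1)}\,\frac{ds}{s^n(1-s)}.
\end{align}
As the contour we take the positively oriented circle with diameter $[-1,\frac{2-q}{2+q}]$.

Now substitute $s=\frac{1-w}{1+w}$. The circle becomes the line $\Re w=q/2$, traversed downwards, and
\begin{gather*}
\frac{ds}{1-s}=-\frac{dw}{w(1+w)},\qquad
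\frac{1\pm\tau}{1\pm\tau s}=\frac{1+w}{1+q^{\pm1}w},\qquad
\frac{(1-\tau^2)s}{1\pm\tau s}=1\mp\tau-\frac{2q^{\pm1}w}{1+q^{\pm1}w}.
\end{gather*}
The last two identities give $G(s)/G(1)=(1+w)\,a(w)\,e^{-\langle B(w)\xi,\xi\rangle}$ for $\Re w>0$. The
branches agree because they agree for $w>0$. Inserting this in \eqref{eq:Cauchy} proves the claim.
\end{proof}

\section{Comparison with a Gaussian integral}\label{sec:comparison}

We use the rescaled variable $t=2\sigma\sqrt n\,w$ alongside $w$. On $S$ we write
\begin{gather}\label{eq:logPhi}
\log\Phi(w)=nf(w)-2\sqrt n\,\langle B(w)x,h\rangle-\langle B(w)h,h\rangle+\log a(w),\\
f(w)=\log(1+w)-\log(1-w)-\langle B(w)x,x\rangle.\nonumber
\end{gather}

\begin{lemma}\label{lem:Taylor}
For $|w|\le q/2$ we have $\Phi(w)=\exp\big(\frac12t^2-\zeta t+tE(t)\big)$, where
\begin{gather*}
E(t)=\frac{p(t)}{\sqrt n}+\cO\Big(\frac{(M+|t|)^3}n\Big),\\
p(t)=\frac1\sigma\Big(\frac{t^2}{12\sigma^2}-\big\langle Q(h-\tfrac t2\bn),h-\tfrac t2\bn\big\rangle
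+\frac{d-1}2-\frac{\tr Q}4\Big).
\end{gather*}
\end{lemma}

\begin{proof}
From $B(w)=2wQ-2w^2Q^2+2w^3Q^3+\cO(|w|^4)$ and \eqref{eq:geometry} we get
\begin{align*}
f(w)&=2\sigma^2w^2+\big(\tfrac23-2\sigma^2\langle Q\bn,\bn\rangle\big)w^3+\cO(|w|^4),\\
-2\langle B(w)x,h\rangle&=-2\sigma\zeta w+4\sigma\langle Q\bn,h\rangle w^2+\cO(M|w|^3),\\
-\langle B(w)h,h\rangle+\log a(w)&=\big(d-1-\tfrac12\tr Q-2\langle Qh,h\rangle\big)w+\cO(M^2|w|^2).
\end{align*}
Insert these in \eqref{eq:logPhi} and put $w=t/(2\sigma\sqrt n)$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $A=\frac1{\sqrt{2\pi}}\int_{\mathbb R}p(\zeta+iy)\,e^{-y^2/2}\,dy$. For $n$ large,
\begin{align*}
R_n=\frac12\erfc\Big(\frac\zeta{\sqrt2}\Big)
+e^{-\zeta^2/2}\Big(\frac A{\sqrt{2\pi n}}+\cO\Big(\frac{M^5}n\Big)\Big).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Removing the pole.} For every $b>0$ and $\zeta\in\mathbb C$,
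\begin{align*}
\frac12\erfc\Big(\frac\zeta{\sqrt2}\Big)=\frac1{2\pi i}\int_{\Re t=b}e^{t^2/2-\zeta t}\,\frac{dt}t,
\end{align*}
since both sides have derivative $-e^{-\zeta^2/2}/\sqrt{2\pi}$ and vanish as $\zeta\to+\infty$. Take
$b=q\sigma\sqrt n$ and subtract this from Proposition~\ref{prop:integral}. Because $\Phi(0)=1$, the difference of
the integrands is analytic on the whole strip $|\Re t|\le b$. For fixed $n$ it is $\cO(|t|^{-2})$ at infinity.
For $n$ large the strip contains the line $\zeta+i\mathbb R$, and we move the contour there:
\begin{align}\label{eq:difference}
R_n-\frac12\erfc\Big(\frac\zeta{\sqrt2}\Big)
=\frac1{2\pi}\int_{\mathbb R}\frac{\Phi(w)-e^{t^2/2-\zeta t}}t\,dy,\qquad t=\zeta+iy.
\end{align}
On this line $e^{t^2/2-\zeta t}=e^{-\zeta^2/2}e^{-y^2/2}$, and $|t|\le m:=M+|y|$.

\emph{The central part.} If $m\le q^{3/2}\sqrt n$, then $|w|\le q/2$, and Lemma~\ref{lem:Taylor} gives
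$|E(t)|\le Cm^2/\sqrt n$ for a constant $C$. Fix $\delta=\min(\frac12q^{3/2},\frac1{16C})$. For $n$ large and
$|y|\le\delta\sqrt n$ this bound applies, and
\begin{align*}
|tE(t)|\le\frac{4C(M^3+|y|^3)}{\sqrt n}\le4CL^3+\frac{y^2}4.
\end{align*}
The integrand in \eqref{eq:difference} is therefore $e^{-\zeta^2/2}e^{-y^2/2}$ times
\begin{align}\label{eq:central}
\frac{e^{tE}-1}t=E+\cO\big(|t||E|^2e^{|tE|}\big)=\frac{p(t)}{\sqrt n}+\cO\Big(\frac{m^5}n\,e^{y^2/4}\Big).
\end{align}
Integrate over $|y|\le\delta\sqrt n$. Extending the integral of $p(t)e^{-y^2/2}$ to $\mathbb R$ costs an
exponentially small amount, so this range contributes $e^{-\zeta^2/2}\big(A/\sqrt{2\pi n}+\cO(M^5/n)\big)$.

\emph{The tails.} Let $|y|>\delta\sqrt n$, so that $|t|\ge|y|/2$ for $n$ large. The Gaussian term in
\eqref{eq:difference} clearly contributes $e^{-\zeta^2/2}\cO(1/n)$. For the other term put
$\theta=y/(2\sigma\sqrt n)$. Then $|\theta|\ge\delta\sqrt q/2$ and $w=i\theta+\cO(M/\sqrt n)$. Since
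$|1+i\theta|=|1-i\theta|$ and $x$ is real with $|x|^2\ge q$,
\begin{align*}
\Re f(i\theta)=-\sum_{k=1}^{2d}\frac{2q_k^2\theta^2}{1+q_k^2\theta^2}\,x_k^2\le-2c
\end{align*}
for a constant $c>0$. As $f'$ and $B$ are bounded on $S$, formula \eqref{eq:logPhi} yields
\begin{align*}
|\Phi(w)|\le|a(w)|\,e^{-2cn+\cO(M\sqrt n+M^2)}=\cO\big(e^{-cn}\sqrt n/|y|\big).
\end{align*}
Thus $\Phi(w)/t$ contributes $\cO(e^{-cn})$. This is also $e^{-\zeta^2/2}\cO(1/n)$, because
$|\zeta|^2\le L^2n^{1/3}$.
\end{proof}

\section{Explicit form of the correction term}\label{sec:explicit}

Let $h_T=h-\frac\zeta2\bn$ be the tangential part of $h$.

\begin{lemma}\label{lem:A}
We have $\kappa=\sigma^{-3}$ and
\begin{align*}
A=\frac\kappa{12}(\zeta^2-4)-\kappa^{1/3}\Big(\langle Qh_T,h_T\rangle+\frac{(d-1)\tau^2}{1-\tau^2}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Put $\alpha=|\Re z|^2$ and $\beta=|\Im z|^2$. On the edge
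$\frac{4\tau}{1-\tau^2}=(q^{-1}-q)(q\alpha+q^{-1}\beta)$, so \eqref{eq:kappa} reads
\begin{align*}
\kappa^{-4/3}=(q^2\alpha-q^{-2}\beta)^2+4\alpha\beta=(q^2\alpha+q^{-2}\beta)^2=\sigma^4.
\end{align*}
For $t=\zeta+iy$ we have $h-\frac t2\bn=h_T-\frac{iy}2\bn$. The Gaussian averages of $y$ and $y^2$ are $0$
and $1$, hence
\begin{align*}
\sigma A=\frac{\zeta^2-1}{12\sigma^2}-\langle Qh_T,h_T\rangle+\frac{\langle Q\bn,\bn\rangle-\tr Q}4+\frac{d-1}2.
\end{align*}
Now $Q+Q^{-1}=(q+q^{-1})I$, and $\langle Q^{-1}\bn,\bn\rangle=\sigma^{-2}$ by \eqref{eq:geometry}. Therefore
$\langle Q\bn,\bn\rangle-\tr Q=-\sigma^{-2}-(d-1)(q+q^{-1})$. It remains to use
$q+q^{-1}=2+\frac{4\tau^2}{1-\tau^2}$.
\end{proof}

This also answers the question in \cite{Mo} about the geometric meaning of $\kappa$ for $d>1$. The second
fundamental form of $\partial\mathscr E_\tau^d$ is $\sigma^{-1}\langle Q\,\cdot,\cdot\rangle$, and multiplication
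by $i$ on $\mathbb C^d=\mathbb R^{2d}$ conjugates $Q$ to $Q^{-1}$. So
$\kappa=\sigma^{-1}\langle Q^{-1}\bn,\bn\rangle$ is the normal curvature of the edge in the tangent direction
$i\bn\in\mathbb C^d$.

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:kernel} and Corollary~\ref{cor:Faddeeva}]
In Proposition~\ref{prop:main} we have $A=\cO(M^2)$, directly from the definition of $p$, and
$M^5/n\le L^3M^2/\sqrt n$. This gives \eqref{eq:kernel}. For the displacements $u\bn$ and $v\bn$ with
$u,v\in\mathbb C$ we have $\zeta=u+\overline v$, and the corollary follows from
\[
\Big|e^{u\overline v-\frac{|u|^2+|v|^2}2}e^{-\zeta^2/2}\Big|=e^{-(\Re u)^2-(\Re v)^2}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Take $u=v=\lambda\bn$. Then $R_n$ is the left-hand side of \eqref{eq:density}, while $\zeta=2\lambda$ and
$h_T=0$. Apply Proposition~\ref{prop:main} and Lemma~\ref{lem:A}.
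\end{proof}

We end by showing that \eqref{eq:density} fails under each of the modifications (a)--(c) listed in the
introduction. The proofs above do not depend on this.

\medskip
(a) At $\lambda=0$ the coefficient of $n^{-1/2}$ is unique, and it is not affected by (b) or (c). For $d\geq2$
and $\tau>0$ the term in (a) is positive, whereas ours is negative. The sign can also be confirmed without
asymptotics. Mehler's formula gives $\pi\sum_l|P_l(0)|^2=1$. Hence $\pi^d\mathscr K_n(Z,Z)$ at
$Z=(Z_1,0,\ldots,0)$ is at most its value for $d=1$ at $Z_1$, which rules out a positive term.

\medskip
(b) At $\lambda=-n^\nu$ the right-hand side of \eqref{eq:density} is $1+\cO(n^{-2})$, with or without (a) and
(c). But $n^d/(d!\,N_n)=1-\frac{d(d-1)}{2n}+\cO(n^{-2})$, so $N_n$ cannot be replaced by $n^d/d!$ when $d\geq2$.
The replacement is harmless if $\lambda$ is bounded below, since then
$\erfc(\sqrt2\,\lambda)=\cO(e^{-2\lambda^2})$.

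\medskip
(c) Take $u=v=\lambda\bn$ with $\lambda=n^\nu$ and $\nu<\frac16$. Keeping one more term of the exponential series
in \eqref{eq:central} gives
\begin{align*}
\frac{e^{tE}-1}t=\frac{p(t)}{\sqrt n}+\frac{t\,p(t)^2}{2n}
+\cO\Big(\frac{m^3}n+\frac{m^8}{n^{3/2}}\Big)e^{y^2/4}.
\end{align*}
Here $t=2\lambda+iy$ and $p(t)=\frac13\kappa\lambda^2+\cO(\lambda(1+y^2))$. After integration against
$\frac1{2\pi}e^{-y^2/2}$, the remainder $\cO(M^5/n)$ in Proposition~\ref{prop:main} is seen to equal
$\frac{\kappa^2\lambda^5}{9\sqrt{2\pi}\,n}(1+o(1))$. The remainder in \eqref{eq:density} is therefore asymptotic
to $\frac13\kappa\,n^{-1/2+5\nu}$, and the exponent $5$ is sharp. For $d=1$ this coefficient agrees with the
$\lambda^5$ term of Lee and Riser \cite{LeRi}.

\end{document}
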